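\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}
\newtheorem{notconv}[equation]{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
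\newcommand{\cZ}{\mathcal Z}\newcommand{\sL}{\mathscr L}\newcommand{\m}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}\newcommand{\fB}{\mathfrak B}\newcommand{\bN}{\mathbf N}
\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\newcommand{\tors}{\mathrm{tors}}\newcommand{\an}{\mathrm{an}}\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Char}{Char}\DeclareMathOperator{\lth}{length}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\mult}{m}\DeclareMathOperator{\Ver}{Ver}

\title[A BSD type formula with arbitrary ramification]{A Birch and Swinnerton-Dyer type formula for Hasse--Weil--Artin $L$-functions in characteristic $p>0$ with arbitrary ramification and reduction}
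\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Birch and Swinnerton-Dyer conjecture, global function fields, Hasse--Weil--Artin $L$-functions, wild ramification, N\'eron models}
\subjclass[2020]{11G40, 14G10, 11S15.}

\begin{abstract}
Let $A$ be an abelian variety over a global function field of characteristic $p$, and let $\psi$ be an Artin representation with coefficients in a number field $E$. We determine the fractional ideal of $E$ generated by the leading term at $s=1$ of the Hasse--Weil--Artin $L$-function of $(A,\psi)$. The only hypothesis is that the analytic and algebraic $\psi$-ranks agree, so the result is unconditional when the $L$-value is non-zero. This removes from a theorem of Kim, Tan, Trihan and Tsoi all conditions on ramification, reduction, torsion and local points.

The local factors are given by a finite formula at every place. We evaluate their ramification terms in closed form, for arbitrarily wild $\psi$, at places of ordinary reduction, and we show that this closed form characterises ordinary reduction among semistable ones. For an elliptic curve with supersingular reduction and $\deg\psi=1$ we find the exact correction, which involves the Hasse invariant.
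\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a global function field $K$ of characteristic $p$. Kato and Trihan \cite{KT}, completing a line of work begun by Tate \cite{Ta}, proved the conjecture of Birch and Swinnerton-Dyer (BSD) for $A$ whenever one primary component of $\Sha(A/K)$ is finite. For a finite Galois extension $L/K$ with group $G$, Burns, Kakde and Kim \cite{BKK} proved an equivariant version, modulo torsion in a relative $K$-group. It expresses the leading terms of the twisted $L$-functions through complexes which, in the presence of wild ramification, depend on inexplicit choices.

Kim, Tan, Trihan and Tsoi \cite[Theorem~1.2 and \S7]{KTTT} derived from this an explicit formula for the $\ell$-part of each leading term, in analogy with the work of Burns and Macias Castillo \cite{BMC} over number fields. At a prime $\ell$ dividing $|G|$ they need the following hypotheses.
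\begin{itemize}
\item[(H1)] $\Sha(A/L)$ is finite.
\item[(H2)] $A(L)$ and $A^t(L)$ have no point of order $\ell$.
\item[(H3)] At each bad or ramified place, the special fibre of the N\'eron model of $A_L$ has no rational point of order $\ell$.
\item[(H4)] If $\ell=p$, then $L/K$ is weakly ramified, $A_L$ is semistable, and $L/K$ is tame wherever $A$ is not semistable.
\end{itemize}

\begin{ques}
Is there an explicit formula for the leading term that is valid for every abelian variety, every Artin representation and every prime?
\end{ques}

We give such a formula. It dispenses with (H2)--(H4), and of (H1) it retains only the part that concerns the given representation.

Let $X$ be the smooth projective curve with function field $K$, let $k$ be its constant field, and put $q=|k|$ and $d=\dim A$. Let $Z$ be a finite set of places containing those that ramify in $L$ and those of bad reduction, and put $U=X\setminus Z$. Let $E\subset\mathbb C$ be a number field with ring of integers $R$. Let $\psi$ be a representation of $G$ on an $E$-vector space $V_\psi$, not necessarily irreducible, and let $T\subset V_\psi$ be a $G$-stable $R$-lattice. As in \cite{KTTT}, set
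\[
L_U(A,\psi,s)=\prod_{v\in U}\det\big(1-|k_v|^{1-s}\Frob_v\mid V_\ell A\otimes_\QQ V_\psi\big)^{-1},
\]
where $\ell\ne p$, $\Frob_v$ is the geometric Frobenius, and the determinant is over $\QQ_\ell\otimes E$. Let $r_\an(\psi)$ be the order of vanishing at $s=1$, and put
\[
\sL_U(A,\psi)=\lim_{s\to1}\frac{L_U(A,\psi,s)}{(1-q^{1-s})^{r_\an(\psi)}}\in E^\times,
\qquad r_\alg(\psi)=\dim_E(V_\psi\otimes A(L))^G.
\]

Let $B=A_T$ be the twist of $A$ by $T$ \cite{Mi72,MRS}. This is the abelian variety over $K$, with an action of $R$, obtained from $T\otimes_\ZZ A_L$ by descent along the diagonal action of $G$. Write $\cA$, $\cA_L$ and $\cB$ for the N\'eron models of $A$, $A_L$ and $B$. For a finite $R$-module $M$ let $\Char M$ be its characteristic ideal, and for commensurable $R$-modules let $[M:M']$ be the corresponding index ideal. The terms of the formula are as follows.
\begin{itemize}
\item $\vol_Z(A/K)=|H^0(X,\Lie\cA(-Z))|\,/\,|H^1(X,\Lie\cA(-Z))|$.
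\item $\Reg^\psi$ is the discriminant ideal of the pairing
\[
(T\otimes A(L))^G\times(T^*\otimes A^t(L))^G\to E,\qquad T^*=\Hom_R(T,R),
\]
induced by $(\log q)^{-1}$ times the N\'eron--Tate pairing over $L$.
\item For $v\in Z$, and a place $w\mid v$ of $L$ with decomposition group $G_w$,
\begin{equation}\label{eq:defloc}
\begin{aligned}
\fc_v(A,T)&=[T\otimes\Lie\cA(\cO_w):\Lie\cB(\cO_w)]^{1/|G_w|},\\
\loc_v(A,T)&=\Char\cB(k_v)\cdot\fc_v(A,T)^{-1}.
\end{aligned}
\end{equation}
\end{itemize}
The first two terms are those of \cite{KTTT}, except that we use $\log q$ in place of $\log p$ both in $\Reg^\psi$ and in $\sL_U$. This change does not affect the formula. The \emph{conductor} $\fc_v(A,T)$ is a product of primes above $p$ with rational exponents, and it is independent of $L$ and $w$.

\begin{thm}\label{th:main}
Suppose that $r_\an(\psi)=r_\alg(\psi)$ or, equivalently, that $\Sha(A_T/K)$ is finite. Then
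\begin{multline}\label{eq:main}
\sL_U(A,\psi)\,R=\vol_Z(A/K)^{\deg\psi}\cdot\prod_{v\in Z}\loc_v(A,T)\cdot\frac{\Reg^\psi}{|G|^{r_\alg(\psi)}}\\
\times\frac{\Char\Sha(A_T/K)}{\Char(T\otimes A(L)_\tors)^G\cdot\Char(T^*\otimes A^t(L)_\tors)^G}.
\end{multline}
The hypothesis is satisfied if $\Sha(A/L)$ is finite, and also if $L_U(A,\psi,1)\ne0$.
\end{thm}

The remaining hypothesis is needed for the right hand side to be defined. We do not prove new cases of it.

Our second result computes the local factors. For a prime $\lambda\mid p$ of $R$, define a rational number $c_{v,\lambda}(A,T)$ by
\[
v_\lambda(\fc_v(A,T))=c_{v,\lambda}(A,T)\cdot v_\lambda(|k_v|).
\]
Let $I_w\supset P_w$ be the inertia and wild inertia groups, let $e'=|I_w/P_w|$, and let $\theta_w$ be the character of $I_w$ on $\m_w/\m_w^2$. Let $\mult_\lambda(\psi,j)$ be the multiplicity of $\theta_w^j$ in $(T\otimes_RR_\lambda)^{P_w}\otimes_{\ZZ_p}k_w$, divided by $[E_\lambda:\QQ_p]$. With $a_v(\psi)$ the exponent of the Artin conductor, put
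\begin{equation}\label{eq:b}
b_{v,\lambda}(\psi)=\frac{a_v(\psi)}2+\sum_{j=1}^{e'-1}\Big(\frac12-\frac j{e'}\Big)\mult_\lambda(\psi,j).
\end{equation}
We say that $A$ is \emph{ordinary at $v$} if it is semistable at $v$ and the abelian part of its reduction is ordinary. This includes toric reduction.

\begin{thm}[\emph{Cf.} Theorems~\ref{th:density}, \ref{th:ord} and \ref{th:ss}]\label{th:local}
Let $v\in Z$ and $\lambda\mid p$.
\begin{enumerate}
\item In all cases, $\loc_v(A,T)$ is the product of an explicit index of lattices in $T\otimes\Lie A(L_w)$ and the density
\[
\frac{\Char\big(T\otimes\cA_L(\cO_w/\m_w^n)\big)^{G_w}}{\Char\big(T\otimes\Lie\cA_L(\cO_w/\m_w^n)\big)^{G_w}},
\]
for any $n>2\sum_{i\ge1}(|I_{w,i}|-1)$. Here the $I_{w,i}$ are the lower ramification groups.
\item If $A$ is ordinary at $v$, or if $A$ is semistable at $v$ and $L_w/K_v$ is weakly ramified, then $c_{v,\lambda}(A,T)=d\cdot b_{v,\lambda}(\psi)$.
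\item If $A$ is semistable but not ordinary at $v$, then this equality fails for every character of order $p$ with $a_v(\psi)\ge3$.
\item Let $A$ be an elliptic curve with good supersingular reduction at $v$, whose Hasse invariant vanishes there to order $h\le\infty$. Suppose that $\deg\psi=1$ and $|\psi(I_w)|=p^a>1$. Let $m$ be the largest lower ramification break of the extension of $K_v$ cut out by $\psi$. Then
\[
c_{v,\lambda}(A,T)=\frac{a_v(\psi)}2-\frac{\min\big(p^{a-1}h,\ m-\lfloor\frac m{p+1}\rfloor-\lceil\frac m{p+1}\rceil\big)}{p^{a-1}(p-1)}.
\]
\end{enumerate}
\end{thm}

Theorem~\ref{th:ss} extends (4) to all wildly ramified characters of degree one. Part (4) shows that the conductor is not in general determined by $\psi$ and the special fibre of $\cA$. For the wildly ramified cases not covered by these closed forms, we offer only the finite formula (1). Under (H2) and (H3), we recover \cite[Theorem~1.2]{KTTT} and extend it, with the same global invariants, to arbitrary ramification at ordinary places (Corollary~\ref{cor:compare}).

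The shape of \eqref{eq:main} is that of Gross's refinement of the BSD conjecture for elliptic curves with complex multiplication \cite{Gr}; see also \cite{BF}. Tan, Trihan and Tsoi \cite{TTT2} have recently proved Iwasawa-theoretic formulae for twists of ordinary semistable elliptic curves by characters of $\ZZ_p^n$-extensions. On the local side, $c_{v,\lambda}$ is a version with coefficients of Chai's base change conductor. Up to conventions, $b_{v,\lambda}$ is the refined Artin conductor of Chai and Kappen \cite{CK}, and the ordinary case of Theorem~\ref{th:local}(2) is a variant of their theorem, which extends \cite{CY}. Our proof of it uses the relation between conductors and cokernels on points found in \cite{LLR,OS}. Norm indices of degree $p$ at supersingular places were studied in \cite{TTT1}, and such places are used in \cite{OS} to show that conductors are not additive.

The proof of Theorem~\ref{th:main} has two steps. If $L(A/L,1)\ne0$, we descend the theorem of \cite{BKK} to $B$ and show that the auxiliary choices cancel. In general we use the Weil-\'etale cohomology of Geisser and Suzuki \cite{GS} to write the discrepancy between the two sides of \eqref{eq:main} in terms of Frobenius slopes and dimensions of unipotent groups, as is done without coefficients in \cite{LLSTT}. This discrepancy is multiplied by a positive integer when $A$ is twisted along a constant field extension, and a suitable twist has non-zero $L$-value over $L$.

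The paper is organised as follows. In \S\ref{sec:local} we prove the density formula. In \S\ref{sec:norm} we review norm maps on formal groups, and in \S\ref{sec:cond} we apply them to compute conductors. The two steps of the global argument occupy \S\ref{sec:zero} and \S\ref{sec:main}. We give examples in \S\ref{sec:exa}.

\begin{notconv}
Tensor products without a subscript are over $\ZZ$. For a prime $\lambda\mid\ell$ of $R$ we write $v_\lambda$ for the normalised valuation, $\lth_\lambda M=v_\lambda(\Char M)$, and $M_\lambda$ for the $\lambda$-component of an $R\otimes\ZZ_\ell$-module. We write $V_\lambda M$ for the $\lambda$-component of the rational Tate module of $M$; for an algebraic group this refers to its geometric points. For a complex $C$ of $R$-modules with finite total cohomology, $\chi(C)=\prod_i(\Char H^i(C))^{(-1)^i}$. For a vector bundle $\cE$ on $X$ with an action of $R$, $\chi(\cE)=\chi(\RG(X,\cE))$.

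Let $\cG$ be a smooth commutative group scheme over a complete discrete valuation ring with maximal ideal $\m$. We write $\cG(\m^n)$ for the kernel of reduction modulo $\m^n$. For $1\le i\le j\le2i$ there are canonical isomorphisms
\begin{equation}\label{eq:exp}
\cG(\m^i)/\cG(\m^j)\cong\Lie\cG(\m^i)/\Lie\cG(\m^j).
\end{equation}
They are functorial, and compatible with Weil restriction and with change of $i$ and $j$. Finally, $L_w/K_v$ is \emph{weakly ramified} if $I_{w,2}=1$.
\end{notconv}

\section{Local factors of twists}\label{sec:local}

Sections~\ref{sec:local}--\ref{sec:cond} are local. In them $A$ is an abelian variety over $K_v$, the extension $L_w/K_v$ is finite Galois with group $G_w$ and ramification index $e$, and $T$ is any $R[G_w]$-lattice, with character $\psi$. For a $G_w$-module $M$ put $M^T=(T\otimes M)^{G_w}$. For $n\ge0$ put
\[
M_n=\cA_L(\m_w^n),\qquad\Lambda_n=\Lie\cA_L(\m_w^n).
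\]
Then $M_0^T=B(K_v)$, and $\Lambda_0^T$ is a lattice in $\Lie B(K_v)$.

For an $R$-stable $\cO_v$-lattice $\Lambda\subset\Lie B(K_v)$ define
\[
\|\Lambda\|=|k_v|^{d\deg\psi}\cdot[\cO_w\Lambda:T\otimes\Lie\cA(\cO_w)]^{1/|G_w|}.
\]
Since $\cO_w$ is free of rank $|G_w|$ over $\cO_v$, we have $\|\Lambda\|/\|\Lambda'\|=[\Lambda:\Lambda']$. For $\lambda\mid p$ the rank of $\Lambda_\lambda$ is $d\deg\psi\,[E_\lambda:\QQ_p]$, so $[\Lambda:\m_v\Lambda]=|k_v|^{d\deg\psi}R$. Hence $\|\Lie\cB(\m_v)\|=\fc_v(A,T)^{-1}$, and \eqref{eq:exp} gives
\begin{equation}\label{eq:locj}
\loc_v(A,T)=[B(K_v):\cB(\m_v^j)]\cdot\|\Lie\cB(\m_v^j)\|\qquad(j\ge1).
\end{equation}

If $W$ is a $G_w$-stable $\cO_v$-lattice with $\Lambda_{2n}\subset W\subset\Lambda_n$, where $n\ge1$, let $M(W)$ be the group between $M_{2n}$ and $M_n$ that corresponds to it under \eqref{eq:exp}.

\begin{lem}\label{lem:cancel}
Fix $c\ge0$. If $n$ is large enough and $\Lambda_{n+c}\subset W\subset\Lambda_n$, then
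\[
\loc_v(A,T)=[B(K_v):M(W)^T]\cdot\|W^T\|.
\]
\end{lem}
\begin{proof}
Put $\cR=\Res_{\cO_w/\cO_v}(T\otimes\cA_L)$. Then $\cR(\m_v^j)=T\otimes M_{ej}$ and $\Lie\cR(\m_v^j)=T\otimes\Lambda_{ej}$, and the N\'eron mapping property gives an $R$-linear map $\cB\to\cR$. Choose $a\ge0$ with $\m_v^a\Lambda_0^T\subset\Lie\cB(\cO_v)$. We claim that for large $j$
\begin{equation}\label{eq:lip}
\Lambda_{ej}^T\subset\Lie\cB(\m_v^{j-a}),\qquad M_{ej}^T\subset\cB(\m_v^{j-a}).
\end{equation}
The first inclusion is clear. By compactness, $M_{ej}^T\subset\cB(\m_v^{a+1})$ for large $j$. Let $x\in\cB(\m_v^i)\setminus\cB(\m_v^{i+1})$ with $i>a$, and let $y\in\Lie\cB(\m_v^i)$ correspond to $x$ modulo $\m_v^{i+a+1}$. Then $y\notin\Lambda_{e(i+a+1)}^T$ by the first inclusion. The functoriality of \eqref{eq:exp} for $\cB\to\cR$ shows that $x\notin M^T_{e(i+a+1)}$. This proves \eqref{eq:lip}.

Take $j=\lfloor n/e\rfloor$ and $j'=\lceil(n+c)/e\rceil$. For large $n$ we have $j'\le2(j-a)$. By \eqref{eq:lip}, $M(W)^T/\cB(\m_v^{j'})$ is the preimage of $(T\otimes M(W))/\cR(\m_v^{j'})$ under
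\[
\cB(\m_v^{j-a})/\cB(\m_v^{j'})\to\cR(\m_v^{j-a})/\cR(\m_v^{j'}).
\]
The module $W^T/\Lie\cB(\m_v^{j'})$ has the same description in terms of Lie algebras. So \eqref{eq:exp} identifies these two $R$-modules, and the lemma follows from \eqref{eq:locj} for $j'$.
\end{proof}

\begin{thm}\label{th:density}
Put $s=\sum_{i\ge1}(|I_{w,i}|-1)$. For every $n\ge2s+1$,
\[
\loc_v(A,T)=\|\Lambda_0^T\|\cdot\frac{\Char(M_0/M_n)^T}{\Char(\Lambda_0/\Lambda_n)^T}.
\]
\end{thm}
\begin{proof}
Write $H^1(M)=H^1(G_w,T\otimes M)$. We first show that
\begin{equation}\label{eq:zero}
H^1(M_n)\to H^1(M_{n-s})\ \text{ is zero for }n\ge2s+1.
\end{equation}
The different of $L_w/K_v$ has exponent $s+e-1$, so some $x\in\m_w^{-s}$ has trace $1$. The natural map $\Lambda_n/\Lambda_{n+s+1}\to\Lambda_{n-s}/\Lambda_{n+1}$ is the sum of the $G_w$-conjugates of multiplication by $x$. It therefore induces zero on $H^1$. Since $n+1\le2(n-s)$, \eqref{eq:exp} identifies it with the map $M_n/M_{n+s+1}\to M_{n-s}/M_{n+1}$. So a cocycle with values in $T\otimes M_n$ differs from one with values in $T\otimes M_{n+1}$ by the coboundary of an element of $T\otimes M_{n-s}$. Iterating and passing to the limit gives \eqref{eq:zero}. The same statement holds for the $\Lambda_n$.

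Let $D_n$ be the quotient of characteristic ideals in the theorem. Consider
\[
0\to(M_n/M_{n+1})^T\to(M_0/M_{n+1})^T\to(M_0/M_n)^T\xrightarrow{\partial}H^1(M_n/M_{n+1}).
\]
The map $\partial$ factors through $H^1(M_n)$. By \eqref{eq:zero}, the submodule $(M_{n-s}/M_n)^T$ already maps onto $H^1(M_n)$. Thus the image of $\partial$ is determined by the filtered module $M_{n-s}/M_{n+1}$, which is isomorphic to $\Lambda_{n-s}/\Lambda_{n+1}$. The same reasoning applies to $\Lambda$, and so $D_{n+1}=D_n$.

We may therefore take $n$ large. By \eqref{eq:zero} for $n$ and $n+s$, the module $H^1(M_n)$ is the image of the connecting map $(M_{n-s}/M_n)^T\to H^1(M_n/M_{n+s})$. Hence $H^1(M_n)\cong H^1(\Lambda_n)$. We also have an exact sequence
\[
0\to M_0^T/M_n^T\to(M_0/M_n)^T\to H^1(M_n)\to0
\]
and its analogue for $\Lambda$. So $D_n=[M_0^T:M_n^T]/[\Lambda_0^T:\Lambda_n^T]$. Now apply Lemma~\ref{lem:cancel} with $W=\Lambda_n$.
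\end{proof}

We recall a construction from \cite[\S6]{KT}. By the normal basis theorem, $\Lie\cA(\cO_w)$ contains a lattice $W_0$ that is free over $\cO_v[G_w]$. Put $W_j=\m_v^jW_0$. For large $j$ the modules $M(W_j)/M(W_{j+1})\cong W_j/W_{j+1}$ are free over $k_v[G_w]$. By completeness,
\begin{equation}\label{eq:ct}
T\otimes W_j\text{ and }T\otimes M(W_j)\text{ are cohomologically trivial for }j\gg0.
\end{equation}
Lemma~\ref{lem:cancel} applies to these $W_j$.

Let $\Phi_v$ be the component group of the special fibre of $\cB$. The identity component is an extension of a semi-abelian variety $S_v$ by a connected unipotent group $\bN_v$. By Lang's theorem, for every $\lambda$,
\begin{equation}\label{eq:fibre}
\lth_\lambda\cB^\circ(k_v)=\lth_\lambda\bN_v(k_v)+v_\lambda\det(1-\Frob_v\mid V_\lambda S_v).
\end{equation}

\begin{lem}\label{lem:fibre}
The ideal $\Char\cB^\circ(k_v)$ depends only on the $R$-linear isogeny class of $B$. If $A$ is semistable, then $S_v$ is $R$-linearly isogenous over $k_w$ to $T^{I_w}\otimes\cA^\circ_{k_w}$, and $\Char\bN_v(k_v)=|k_v|^{d\codim V_\psi^{I_w}}R$.
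\end{lem}
\begin{proof}
An isogeny has a quasi-inverse, so it induces an isogeny on $S_v$. For $\lambda\mid p$, the order of $\bN_v(k_v)_\lambda$ is $|k_v|^u$, where
\[
u=d\deg\psi\,[E_\lambda:\QQ_p]-\dim S_v[\lambda^\infty].
\]
The dimension of a $p$-divisible group is an isogeny invariant, so the first claim follows from \eqref{eq:fibre}. Next, $B$ is isogenous to $A_{T^{I_w}}\times A_{T'}$ with $T'^{I_w}=0$. If $A$ is semistable, inertia acts unipotently on $V_\ell A$ for $\ell\ne p$, and so has no invariants on $T'\otimes V_\ell A$. Thus $A_{T'}$ has unipotent reduction, and the other claims follow.
\end{proof}

Fix $\lambda\mid p$ and write $c(T)=c_{v,\lambda}(A,T)$. This number is unchanged by unramified extension of $K_v$, because N\'eron models commute with \'etale base change.

\begin{prop}\label{prop:add}
Suppose that $L_w/K_v$ is totally ramified, and let $0\to T_1\to T_2\to T_3\to0$ be an exact sequence of $R[G_w]$-lattices. Let $K_{v,f}/K_v$ be unramified of degree $f$, and let $Q_f$ be the cokernel of $A_{T_2}(K_{v,f})\to A_{T_3}(K_{v,f})$. Then, as $f\to\infty$,
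\[
\lth_\lambda Q_f=f\,v_\lambda(|k_v|)\,\big(c(T_2)-c(T_1)-c(T_3)\big)+O(1).
\]
\end{prop}
\begin{proof}
Take $W=W_j$ with $j$ large. By \eqref{eq:ct}, the functors $T\mapsto W^T$ and $T\mapsto M(W)^T$ are exact. In particular $\|W^{T_2}\|=\|W^{T_1}\|\,\|W^{T_3}\|$. Lemma~\ref{lem:cancel} and the snake lemma give
\[
\loc_v(A,T_1)\loc_v(A,T_3)=\loc_v(A,T_2)\Char Q_1.
\]
Insert \eqref{eq:defloc}. The factors $\Char\cB^\circ(k_v)$ cancel by Lemma~\ref{lem:fibre}, since $A_{T_2}$ is isogenous to $A_{T_1}\times A_{T_3}$. The same identity holds over each $K_{v,f}$, and the component groups contribute $O(1)$.
\end{proof}

\section{Review of norm maps on formal groups}\label{sec:norm}

The method of this section goes back to Serre \cite[V, \S3]{Se}, Mazur \cite{Ma} and Hazewinkel \cite{Ha}; for the supersingular case compare \cite{TTT1}. We include proofs because we need the estimates in a precise form.

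Let $F'/F$ be a totally ramified cyclic extension of degree $p$ of local fields of characteristic $p$, with ramification break $m$, maximal ideals $\m'$ and $\m$, and residue field $\kappa$. By \cite[V, \S3, Lemma~4]{Se},
\[
\Tr(\m'^{\,i})=\m^{t(i)},\qquad t(i)=m+\lceil(i-m)/p\rceil.
\]
Let $\cF$ be a commutative formal group law of dimension $d$ over $\cO_F$. Write $[p](X)=\Ver(X^{(p)})$, where $X^{(p)}$ is the vector of $p$-th powers and $\Ver$ is the Verschiebung. Let $H$ be the linear part of $\Ver$ modulo $\m$. Put $\cF_i=\cF(\m^i)$ and $\cF_i'=\cF(\m'^{\,i})$, and let $N_\cF\colon\cF_1'\to\cF_1$ be the norm. Then
\begin{equation}\label{eq:haz}
N_\cF(x)\equiv\Tr(x)+\Ver(Nx)\pmod{\m^{t(2i)}}\qquad(x\in\cF_i'),
\end{equation}
where $\Tr$ and $N$ are the field trace and norm, applied to each coordinate.

Indeed, the series $X_1+_\cF\dots+_\cF X_p$ is invariant under cyclic permutation of the $X_j$. Each non-trivial orbit of monomials contributes a trace. The invariant monomials form a series $\sum_\alpha a_\alpha X_1^\alpha\cdots X_p^\alpha$, and setting all the $X_j$ equal shows that $\sum_\alpha a_\alpha X^\alpha=\Ver(X)$.

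For $1\le\eta\le\infty$ put
\begin{equation}\label{eq:ij}
\begin{gathered}
\rho(m)=m-\Big\lfloor\frac m{p+1}\Big\rfloor-\Big\lceil\frac m{p+1}\Big\rceil,\\
i_0=\min\Big(\Big\lceil\frac\eta{p-1}\Big\rceil,\Big\lceil\frac m{p+1}\Big\rceil\Big),\qquad j_0=i_0+\min(\eta,\rho(m)).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item If $H$ is invertible or $m=1$, then the cokernel of $N_\cF$ has order at most $|\Hom(\mu_p,\cF_\kappa)|\le p^d$.
\item If $H$ is singular and $m\ge2$, then it has order at least $|\kappa|$.
\item Suppose that $d=1$, that $\cF_\kappa$ has height $2$, and that the linear coefficient of $\Ver$ has valuation $\eta$. Then $N_\cF(\cF'_{i_0})$ is a subgroup of $\cF_{j_0}$ of index at most $p^{2m}$, and the induced map $\cF_1'/\cF'_{i_0}\to\cF_1/\cF_{j_0}$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
We identify the graded pieces with $\kappa^d$ by means of a uniformiser of $F'$ and its norm.

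(1) For $i<m$ we have $t(i)>i$. So $N_\cF$ induces $x\mapsto Hx^{(p)}$ on the $i$-th graded pieces, and this is bijective. For $j>m$ and $i=m+p(j-m)$, the trace term shows that $\cF_i'$ maps onto $\cF_j/\cF_{j+1}$. On the $m$-th graded pieces the map is $x\mapsto Hx^{(p)}+\beta x$, with $\beta\in\kappa^\times$ independent of $\cF$. For the multiplicative group this map has a non-zero element $\gamma$ in its kernel \cite[V, \S3, Proposition~5]{Se}, so $\beta=-\gamma^{p-1}$. The substitution $x=\gamma y$ turns it into $\gamma^p(Hy^{(p)}-y)$. Now $y\mapsto Hy^{(p)}$ is the $p$-operation on $\Lie\cF_\kappa$, whose fixed points form the group $\Hom(\mu_p,\cF_\kappa)$. The kernel and cokernel on $\kappa^d$ have the same order, and (1) follows.

(2) Here $t(1)\ge2$, so the map on the first graded pieces is $x\mapsto Hx^{(p)}$.

(3) Write $\Ver=\sum a_rX^r$. Then $a_p$ is a unit. Modulo $a_1$, the homomorphism $\Ver$ has zero derivative, so $a_1$ divides $a_r$ for $r<p$. Put $j(i)=\min(\eta+i,t(i))$ and $i_1=\lceil m/(p+1)\rceil$. We have $pi\ge t(i)$ exactly when $i\ge i_1$. Hence $pi\ge j(i)$ exactly when $i\ge i_0$.

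We claim that $j(i_0)=j_0$. Division of $m$ by $p+1$ with remainder shows that $t(i_1)-i_1=\rho(m)$, which settles the case $i_0=i_1$. If $i_0<i_1$, then $\eta+i_0\le pi_0<t(i_0)$, so $j(i_0)=i_0+\eta$. Moreover $t(i_1)\ge t(i_1-1)>p(i_1-1)$, so $\rho(m)\ge(p-1)(i_1-1)\ge\eta$. This proves the claim.

If $x$ has valuation $i<i_0$, then by \eqref{eq:haz} $N_\cF(x)$ has valuation $pi<j(i)\le j_0$. If $i\ge i_0$, then $N_\cF(\cF_i')\subset\cF_{j(i)}$. This gives the inclusion and the injectivity.

The function $j(i)$ is unbounded and increases in steps of $0$ or $1$. Given $j\ge j_0$, take the largest $i$ with $j(i)=j$. Then $t(2i)\ge t(i+1)>j$, and $N_\cF$ induces a map $\cF'_i/\cF'_{i+1}\to\cF_j/\cF_{j+1}$ of the form $\alpha_0x+\alpha_1x^p+\alpha_2x^{p^2}$. Here $\alpha_0\ne0$ if $t(i)=j$, and $\alpha_1\ne0$ if $\eta+i=j$. So the cokernel has order at most $p^2$. If $j>m$, then $i>m$ and $j=t(i)\le i$, so the map is $\alpha_0x$ and is bijective. The bound on the index follows.
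\end{proof}

\begin{cor}\label{cor:H1}
Suppose that $A$ is ordinary at $v$, or that $A$ is semistable and $L_w/K_v$ is weakly ramified. Consider the $p$-primary part of $H^1(G_w,T\otimes A(L_w))$.
\begin{enumerate}
\item If $L_w/K_v$ is totally ramified, its order stays bounded when $K_v$ is replaced by $K_{v,f}$ and $f\to\infty$.
\item It vanishes if $p\nmid|\cA_L(k_w)|$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\cF$ be the formal group of $\cA$. By semistability $M_1=\cF(\m_w)$, and $H$ is invertible exactly when $A$ is ordinary. The number of generators of $M_0/M_1=\cA_L(k_w)$ is bounded independently of $f$. So in both parts it suffices to treat $H^1(Q,T\otimes M_1)$, where $Q$ is a Sylow $p$-subgroup of $G_w$.

Choose a chain of normal subgroups of $Q$ through $P_w$ with quotients of order $p$. In an unramified layer the norm on $\cF$ is surjective. Lemma~\ref{lem:norm}(1) applies to each ramified layer, since in the weakly ramified case all their breaks equal $1$. The Herbrand quotients are $1$ by \eqref{eq:ct}. So in every layer the cohomology groups of positive degree have order at most $|\Hom(\mu_p,\cF_{k_w})|$. By the Hochschild--Serre spectral sequence, each $H^i(Q,M_1)$ with $i\ge1$ is bounded, and it vanishes if $\Hom(\mu_p,\cF_{k_w})=0$.

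The same then holds for $H^1(Q,\FF_p\Lotimes M_1)$. It holds for $H^1(Q,(T/p)\Lotimes M_1)$ too, because $T/p$ is a successive extension of trivial $Q$-modules. The latter group contains $H^1(Q,T\otimes M_1)/p$, and $H^1(Q,T\otimes M_1)$ is killed by $|Q|$. This proves (1).

For (2), it remains to show that $p$ divides $|\cA_L(k_w)|$ if $P_w\ne1$ and $\mu_p\subset\cA^\circ_{k_w}$. Suppose that $\mu_p$ embeds in the abelian quotient $A_0$. By duality Frobenius has the eigenvalue $1$ on $A_0^t[p](\bar k_w)$, so $p$ divides $|A_0^t(k_w)|=|A_0(k_w)|$. Otherwise $\mu_p$ lies in the torus. Then Frobenius has the eigenvalue $1$ on $Y/p$, where $Y$ is the cocharacter group. The component group of $\cA_L$ is the cokernel of a monodromy map into $Y$, which is $e$ times the one over $K_v$ \cite[IX, \S\S10--11]{SGA7}. As $p\mid e$, this group maps onto $Y/p$, and so has a rational point of order $p$.
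\end{proof}

\section{The conductor at a place of semistable reduction}\label{sec:cond}

In this section $A$ is semistable at $v$ and $\lambda\mid p$. Write $b(T)=b_{v,\lambda}(\psi)$ and
\[
\delta(T)=d\cdot b(T)-c(T).
\]
We have $\mult_\lambda(\psi,pj)=\mult_\lambda(\psi,j)$, since the module defining these multiplicities comes from $\FF_p$. It follows that $b(T)$, like $c(T)$, is independent of $L_w$. Both numbers are unchanged by unramified extension of $K_v$, by extension of $E$, and by an automorphism of $E$ fixing $\lambda$. They are also unchanged if $T$ is replaced by a sublattice of index prime to $\lambda$, since the resulting isogeny is an isomorphism on the $\lambda$-components of the Lie algebras. We may therefore assume that $G_w$ is the inertia group $I$, with wild inertia subgroup $P$.

\begin{lem}\label{lem:ind}
Let $J\subset I$ be a subgroup and $T'$ an $R[J]$-lattice. Then $\delta(\Ind_J^IT')=\delta(T')$, where the right hand side is computed over $F=L_w^J$. If $T'=R(\xi)$ for a character $\xi$ of order prime to $p$, then $\delta(T')=0$.
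\end{lem}
\begin{proof}
Let $n$ be the $R$-rank of $T'$, and let $\Delta$ be the valuation of the discriminant of $F/K_v$. Let $\cB'$ be the N\'eron model of $(A_F)_{T'}$. The N\'eron model of $A_{\Ind T'}$ is $\Res_{\cO_F/\cO_v}\cB'$. The cokernel of $\cO_F\otimes_{\cO_v}\cO_w\to\prod_{I/J}\cO_w$ has length $|I|\Delta/2$. By semistability, $\Lie\cA$ commutes with base change to $F$. Hence
\[
c(\Ind T')=c(T')+dn\Delta/2.
\]
The Artin conductor increases by $n\Delta$ under induction. The sum in \eqref{eq:b} does not change. Indeed, $(\Ind_J^IT')^P=\Ind_{JP/P}^{I/P}T'^{J\cap P}$, and with $e''=|JP/P|$ we have
\[
\sum_{\substack{0<j<e'\\ j\equiv i\bmod e''}}\Big(\frac12-\frac j{e'}\Big)=
\begin{cases}\frac12-\frac i{e''}&\text{if }0<i<e'',\\ 0&\text{if }i=0.\end{cases}
\]
This proves the first claim.

For the second we may assume that $F=K_v$ and that $L_w/K_v$ is tame. By \cite[Theorem~4.2]{Ed}, $\Lie\cB(\cO_v)=(T'\otimes\Lie\cA(\cO_w))^I$. For $0<j<e'$, the invariants of $\theta_w^j\otimes_{k_w}\cO_w$ generate an $\cO_w$-submodule of colength $e'-j$. Hence
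\[
c(T')=d\sum_{j=1}^{e'-1}(1-j/e')\mult_\lambda(\xi,j)=d\cdot b(T').\qedhere
\]
\end{proof}

\begin{thm}\label{th:ord}
If $A$ is ordinary at $v$, or if $L_w/K_v$ is weakly ramified, then $\delta(T)=0$ for every $T$.
\end{thm}
\begin{proof}
We may assume that $E/\QQ$ is Galois and contains the roots of unity of order $|I|$. In Proposition~\ref{prop:add}, $Q_f$ embeds in $H^1(I,T_1\otimes A(L_wK_{v,f}))$. Corollary~\ref{cor:H1}(1) therefore shows that $c$, and hence $\delta$, is additive in short exact sequences.

It follows that $\delta(T)$ depends only on $\psi$. This is a case of a theorem of Swan, and can be seen directly. Let $T'\subset T$ have simple quotient $S$. We may assume that $\lambda S=0$. Then $S\cong R(\xi)/\lambda$ for a character $\xi$ of $I/P$. The fibre product $T\times_SR(\xi)$ is an extension of $R(\xi)$ by $T'$, and also of $T$ by $\lambda R(\xi)$. As $\delta(\lambda R(\xi))=\delta(R(\xi))$, we get $\delta(T')=\delta(T)$.

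So $\delta$ is a $\QQ$-valued linear function of $\psi$. By Artin's induction theorem and Lemma~\ref{lem:ind}, we may assume that $I$ is cyclic and $\deg\psi=1$. Write $\psi=\psi_p\psi'$, with $\psi_p$ of $p$-power order and $\psi'$ of order prime to $p$. By the same lemma we may assume $\psi_p\ne1$. The conjugates of $\psi$ under the inertia group of $\lambda$ all have the same value of $\delta$. Their sum is
\[
\Ind_{\ker\psi_p}^I\psi'-\Ind_{\ker\psi_p^p}^I\psi',
\]
on which $\delta$ vanishes by Lemma~\ref{lem:ind}.
\end{proof}

\begin{thm}\label{th:ss}
Let $\deg\psi=1$, and let $L_w/K_v$ be the extension cut out by $\psi$. Suppose that $|I|=p^ae'$ with $a\ge1$, and let $m$ be the largest lower ramification break. Let $\psi'$ be the prime-to-$p$ part of $\psi$.
\begin{enumerate}
\item If $A$ is not ordinary at $v$, $e'=1$ and $m\ge2$, then $\delta(T)>0$.
\item Let $A$ be an elliptic curve with good supersingular reduction, whose Hasse invariant has valuation $h\le\infty$. Define $i_0$ and $j_0$ by \eqref{eq:ij} with $\eta=p^{a-1}e'h$. Then
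\[
c(T)=\frac{a_v(\psi)}2-\frac1{p^{a-1}(p-1)}\sum_{j=i_0}^{j_0-1}\mult_\lambda(\psi',-j).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Write $I=P\times C$, let $P_0\subset P$ have order $p$, and put $F=L_w^{P_0}$. We may take $E=\QQ(\psi)$ and $T=R(\psi)$. Let $R'$ be the ring of integers of $\QQ(\psi')$, let $\lambda'=\lambda\cap R'$, and put $T'=R'(\psi')$. There is an exact sequence of $R'[I]$-lattices
\[
0\to T\to\ZZ[P]\otimes T'\to\ZZ[P/P_0]\otimes T'\to0.
\]
We compute $\delta$ for $(R',\lambda')$. It vanishes on the last two terms, by Lemma~\ref{lem:ind}. On the first it is $p^{a-1}(p-1)$ times its value for $(R,\lambda)$, because $\lambda'$ is totally ramified in $E$.

The map on points induced by the surjection is the norm $(T'\otimes A(L_w))^C\to(T'\otimes A(F))^C$. Let $\cF$ be the formal group of $\cA$, and use the notation of \S\ref{sec:norm} for $L_w/F$. The Tate cohomology of $\cA_L(k_w)$ and the component groups stay bounded under unramified extension. So replacing $A$ by $\cF$ changes the length of the cokernel by a bounded amount. Proposition~\ref{prop:add} now gives
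\[
p^{a-1}(p-1)\,\delta(T)=\lim_{f\to\infty}\frac{\lth_{\lambda'}(T'\otimes\cF_1/N_\cF\cF_1')^C}{v_{\lambda'}(|\kappa|)},
\]
where $\kappa$ and the formal groups are taken after base change to $K_{v,f}$.

Claim (1) follows from Lemma~\ref{lem:norm}(2). In case (2), the linear coefficient of $\Ver$ is the Hasse invariant, which has valuation $\eta$ in $F$. By Lemma~\ref{lem:norm}(3) the numerator is
\[
\lth_{\lambda'}(T'\otimes\cF_1/\cF_{j_0})^C-\lth_{\lambda'}(T'\otimes\cF_1'/\cF'_{i_0})^C+O(1).
\]
The group $C$ acts on the $j$-th graded pieces of $\cF_1$ and $\cF_1'$ by $\theta_w^{pj}$ and $\theta_w^j$ respectively. Either piece contributes $\mult_\lambda(\psi',-j)\,v_{\lambda'}(|\kappa|)$. Since $b(T)=a_v(\psi)/2$, this proves (2).
\end{proof}

When $e'=1$, all the multiplicities in (2) equal $1$. So the proof of Theorem~\ref{th:local} is complete.

\section{Review of equivariant BSD and the case of rank zero}\label{sec:zero}

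We return to the global setting, and write $\pi\colon X_L\to X$ for the covering defined by $L$. For any abelian variety over a global function field, the analytic rank is at least the algebraic rank, with equality if and only if the Tate--Shafarevich group is finite \cite{KT}.

The $L$-function of $B$ over $U$ is the product of the functions $L_U(A,\tau\psi,s)$ over the embeddings $\tau\colon E\to\mathbb C$. These are conjugate rational functions of $q^{-s}$ \cite[\S2]{BKK}. So $B$ has analytic rank $[E:\QQ]\,r_\an(\psi)$ and algebraic rank $[E:\QQ]\,r_\alg(\psi)$. Also, $\Sha(B/K)\to T\otimes\Sha(A/L)$ has finite kernel. These remarks prove the assertions of Theorem~\ref{th:main} about its hypothesis.

\begin{lem}\label{lem:RR}
Let $\cE$ be a vector bundle on $X$ with an action of $R$ that agrees with $\Lie\cB$ over $U$. Then
\[
\chi(\cE)=\vol_Z(A/K)^{\deg\psi}\prod_{v\in Z}\|\cE(\cO_v)\|.
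\]
\end{lem}
\begin{proof}
Forget the action of $G$ on $T$, and form the bundle $\cE'=T\otimes\Lie\cA$ on $X$. Then $\chi(\cE')$ is generated by $\vol_Z(A/K)^{\deg\psi}\prod_{v\in Z}|k_v|^{d\deg\psi}$. The pull-backs of $\cE$ and $\cE'$ to $X_L$ agree over $U$, and pulling back multiplies degrees over $k$ by $|G|$. The Riemann--Roch theorem, applied to each $\lambda$-component, gives
\[
\big(\chi(\cE)/\chi(\cE')\big)^{|G|}=\prod_{v\in Z}\prod_{w\mid v}[\cE(\cO_w):T\otimes\Lie\cA(\cO_w)].
\]
The $|G|/|G_w|$ factors above a given $v$ are equal.
\end{proof}

The dual $B^t$ is the twist of $A^t$ by $\Hom_\ZZ(T,\ZZ)=T^*\otimes_R\mathfrak D^{-1}$, where $\mathfrak D$ is the different of $E$. Let $\Reg(B)$ be the index ideal of $B(K)/\tors$ in $\Hom(B^t(K),\ZZ)$, taken with respect to $(\log q)^{-1}$ times the N\'eron--Tate pairing over $K$. Heights over $L$ are $|G|$ times heights over $K$, so $\Reg(B)=\Reg^\psi/|G|^{r_\alg(\psi)}$. By Lemma~\ref{lem:RR}, the right hand side of \eqref{eq:main} is therefore
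\begin{equation}\label{eq:B}
\fB=\chi(\Lie\cB(-Z))\prod_{v\in Z}\Char\cB(k_v)\cdot\frac{\Reg(B)\Char\Sha(B/K)}{\Char B(K)_\tors\Char B^t(K)_\tors}.
\end{equation}

Given open pro-$p$ subgroups $V_v\subset B(K_v)$ for $v\in Z$, Kato and Trihan define $\RG_{\mathrm{ar},V}(U,B)$ as the mapping fibre of
\begin{equation}\label{eq:ar}
\RG_{\mathrm{fl}}(U,\cB_\tors)\oplus\bigoplus_{v\in Z}(V_v\Lotimes\QQ/\ZZ)[-1]\to\bigoplus_{v\in Z}\RG_{\mathrm{fl}}(K_v,B_\tors).
\end{equation}
Suppose that $B(K)$ and $\Sha(B/K)$ are finite. By \cite[\S2.5]{KT} or \cite[Proposition~3.2]{BKK}, the cohomology of this complex lies in degrees $0,1,2$, the group $H^2$ is the Pontryagin dual of $B^t(K)$, and there is a canonical exact sequence
\begin{equation}\label{eq:arseq}
0\to H^0\to B(K)\to\bigoplus_{v\in Z}B(K_v)/V_v\to H^1\to\Sha(B/K)\to0.
\end{equation}

For one $w$ above each $v\in Z$, let $W_w$ be a lattice $W_j$ as in \eqref{eq:ct}, with $j$ large. Define $W_w$ at the other places above $Z$ by conjugation, and put $V_w=M(W_w)$. This is a family of the kind constructed in \cite[Lemma~3.4]{BKK}. Let $\cL\subset\pi_*\Lie\cA_L$ be the subsheaf that is the whole sheaf over $U$ and has completed stalk $\bigoplus_{w\mid v}W_w$ at $v\in Z$. It is locally free over $\cO_X[G]$. We use the following case of the main theorem of \cite{BKK}.

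\begin{thm}[Burns--Kakde--Kim]\label{th:BKK}
Suppose that $A(L)$ and $\Sha(A/L)$ are finite. Put $C_{\mathrm{ar}}=\RG_{\mathrm{ar},V}(\pi^{-1}U,A_L)$ and $C_{\mathrm{coh}}=\RG(X,\cL)$. Then for $\lambda\mid p$,
\[
v_\lambda L_U(A,\psi,1)=v_\lambda\chi\big(\RG(G,T\otimes C_{\mathrm{coh}})\big)-v_\lambda\chi\big(\RG(G,T\otimes C_{\mathrm{ar}})\big).
\]
\end{thm}

To explain the translation, \cite[\S4 and Proposition~5.6]{BKK} give an identity modulo torsion in $K_0(\ZZ_p[G],\QQ_p[G])$, with no condition on ramification or reduction. It involves the Pontryagin duals $C^\vee$ of the two complexes, which are perfect. One applies $T^*\Lotimes_{\ZZ[G]}-$ and takes lengths at $\lambda$, which kills torsion; see \cite[\S6]{KTTT}. At $\lambda$, the complex $T^*\Lotimes_{\ZZ[G]}C^\vee$ is dual to $\RG(G,T\otimes C)$.

\begin{prop}\label{prop:zero}
If $A(L)$ and $\Sha(A/L)$ are finite, then \eqref{eq:main} holds at every $\lambda\mid p$.
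\end{prop}
\begin{proof}
Apply $\RG(G,T\otimes-)$ to the map \eqref{eq:ar} for $A_L$. By Galois descent and Shapiro's lemma, the flat cohomology terms become those of $B$ over $U$ and over $K_v$. By \eqref{eq:ct}, the other terms become $(V_w^T\Lotimes\QQ/\ZZ)[-1]$, with one $w$ above each $v$. So $\RG(G,T\otimes C_{\mathrm{ar}})$ is the complex attached to $B$ and the $R$-modules $V_w^T$. Similarly, $\RG(G,T\otimes C_{\mathrm{coh}})=\RG(X,(T\otimes\cL)^G)$.

By Theorem~\ref{th:BKK}, \eqref{eq:arseq} and Lemma~\ref{lem:RR}, $L_U(A,\psi,1)$ has the same valuation at $\lambda$ as
\[
\vol_Z(A/K)^{\deg\psi}\cdot\prod_{v\in Z}\Big([B(K_v):V_w^T]\cdot\|W_w^T\|\Big)\cdot\frac{\Char\Sha(B/K)}{\Char B(K)\Char B^t(K)}.
\]
By Lemma~\ref{lem:cancel}, the factor at $v$ is $\loc_v(A,T)$.
\end{proof}

\section{The BSD type formula in general}\label{sec:main}

Fix a prime $\lambda\mid\ell$ of $R$, allowing $\ell=p$. Write
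\[
L_U(A,\psi,s)=\cZ(q^{1-s}),\qquad\cZ(t)=\prod_\alpha(1-\alpha t)^{n_\alpha},\quad\alpha\in\bar E_\lambda^\times.
\]
For a product of this form put $\cZ^*=\prod_{\alpha\ne1}(1-\alpha)^{n_\alpha}$. Thus $\sL_U(A,\psi)=\cZ^*$.

Let $\cG$ be an \'etale sheaf on a curve $Y$ over a finite field, and let $\bar Y$ be the base change of $Y$ to the algebraic closure. Put
\[
\HH^i_\ell(Y,\cG)=\QQ\otimes H^{i-1}\big(\mathrm R\varprojlim_n\RG(\bar Y,\cG)\Lotimes\ZZ/\ell^n\big),
\]
with its action of the geometric Frobenius $\phi$. These groups vanish if $\cG$ has finite exponent. Let $\cB(-Z)$ be the sheaf of sections of $\cB$ that vanish along $Z$, and put
\[
\cZ_\lambda(t)=\prod_i\det\nolimits_{E_\lambda}\big(1-t\phi\mid\HH^i_\ell(X,\cB(-Z))_\lambda\big)^{(-1)^{i+1}}.
\]
The next proof shows in particular that these spaces are finite-dimensional.

\begin{prop}\label{prop:unit}
We have $\cZ_\lambda(t)=\prod_{v_\lambda(\alpha)=0}(1-\alpha t)^{n_\alpha}$. If $\ell\ne p$, then $\cZ_\lambda=\cZ$.
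\end{prop}
\begin{proof}
If $\ell\ne p$, the stalks of $\cB(-Z)$ along $Z$ are uniquely $\ell$-divisible. So $\HH^i_\ell(X,\cB(-Z))=H^i_c(\bar U,V_\ell B)$. The eigenvalues of $\phi$ are $\ell$-adic units, and the claim is Grothendieck's trace formula. We now treat $\lambda\mid p$, and let $\ell$ denote an auxiliary prime different from $p$. Fix an isomorphism $\bar\QQ_\ell\cong\bar E_\lambda$.

\emph{The case without coefficients.} Let $Y$ be a smooth projective curve over a field $\kappa$ of order $p^a$. Let $\cG$ be the N\'eron model over $Y$ of a semistable abelian variety, with good reduction outside a reduced divisor $D$. We claim:
\begin{equation}\label{eq:unit}
\parbox{0.85\textwidth}{Counted with alternating signs, the eigenvalues of $\phi$ on $\HH^*_p(Y,\cG(-D))$ are those of its eigenvalues on $\HH^*_\ell(Y,\cG(-D))$ that are $p$-adic units.}
\end{equation}
We may assume that $Y$ is geometrically connected. We use the syntomic comparison of \cite[\S\S4--5, Proposition~5.13]{KT}; see also \cite{TV} for odd $p$. It provides perfect complexes $I$ and $P$ over $W(\kappa)$, a linear map $\mathbf1\colon I\to P$ that is a rational isomorphism, and a Frobenius-linear map $\varphi\colon I\to P$. Compatibly with finite extensions of $\kappa$, the fibre of $\mathbf1-\varphi$ modulo $p^n$ is $\RG(Y,\cG(-D))\Lotimes\ZZ/p^n[-1]$. Moreover, the $L$-function without the Euler factors at $D$ is
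\[
\prod_i\det\big(1-|\kappa|^{1-s}\varphi^a\mid H^i(P)[1/p]\big)^{(-1)^{i+1}}.
\]
Pass to $\bar\kappa$. There $1-\varphi$ is surjective on every isocrystal, so
\[
\HH^i_p(Y,\cG(-D))=\big(H^i(P)\otimes_{W(\kappa)}W(\bar\kappa)[1/p]\big)^{\varphi=1}.
\]
By the Dieudonn\'e--Manin theorem, this is a $\QQ_p$-form of the part of slope zero, and $\phi$ acts on it as $\varphi^a\otimes1$. Comparison with Grothendieck's expression for the same $L$-function proves \eqref{eq:unit}.

\emph{Descent.} Neither $\cZ$ nor $\cZ_\lambda$ depends on $L$. After adjoining suitable torsion points of order prime to $p$, we may assume that $A_L$ is semistable. Let $Z_L$ be the reduced preimage of $Z$. The quotient of $(T\otimes\pi_*\cA_L(-Z_L))^G$ by $\cB(-Z)$ has finite exponent. Indeed, its stalk at $v\in Z$ lies in the kernel of $\cB(\bar k_v)\to T\otimes\cA_L(\bar k_w)$. This map factors through the special fibre of the Weil restriction of $T\otimes\cA_L$ to the strict henselisation at $v$. The kernel of the first map is killed by $|G|$, by the norm, and that of the second is unipotent. Consequently
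\[
\HH^i_p(X,\cB(-Z))=\big(T\otimes\HH^i_p(X_L,\cA_L(-Z_L))\big)^G,
\]
and the same holds for $\ell$. Here $X_L$ is viewed as a curve over $k$.

\emph{Twisting Frobenius.} We use a device of Deligne and Lusztig \cite[\S3]{DL}. For $g\in G$ and $n\ge1$, the automorphism $g\phi^n$ is the Frobenius of a form of $(X_L,Z_L,\cA_L)$ over $\FF_{q^n}$. Apply \eqref{eq:unit} to this form. Since $g$ has finite order and commutes with $\phi$, the unit root subspaces of $g\phi^n$ and of $\phi$ coincide. So $g\phi^n$ has the same alternating trace on $\HH_p^*(X_L,\cA_L(-Z_L))$ as on the unit root subspace of $\HH^*_\ell(X_L,\cA_L(-Z_L))$. Multiply by $\operatorname{tr}\psi(g)$ and average over $g$. This gives the required equality of the power sums of the eigenvalues for every $n\ge1$.
\end{proof}

By Suzuki's structure theorem (\cite[Theorem~3.4.1]{Su}, recalled in \cite[Proposition~6.1]{GS}), the groups $\bar H^i=H^i(\bar X,\cB^\circ)$ are the geometric points of perfect group schemes over $k$, functorial in $B$, with the following properties.
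\begin{itemize}
\item $\bar H^0$ is an extension of a finitely generated group $\Gamma$ by the points of an abelian variety $B_0$.
\item $\bar H^1$ is an extension of a group $D$ by the points of a connected unipotent group $\bN$.
\item $D$ and $\bar H^2$ are torsion groups with finite $n$-torsion for every $n$, and $\bar H^i=0$ for $i>2$.
\end{itemize}
No finiteness hypothesis is involved here. Define
\[
u_\lambda=v_\lambda\chi(\Lie\cB(-Z))+\lth_\lambda\bN(k)+\sum_{v\in Z}\lth_\lambda\bN_v(k_v).
\]

\begin{prop}\label{prop:weil}
If $\Sha(B/K)$ is finite, then $v_\lambda(\fB)=u_\lambda+v_\lambda(\cZ_\lambda^*)$.
\end{prop}
\begin{proof}
The Weil-\'etale cohomology groups $H^i_W=H^i_W(X,\cB^\circ)$ lie in exact sequences
\[
0\to(\bar H^{i-1})_\phi\to H^i_W\to(\bar H^i)^\phi\to0.
\]
The natural maps $(\bar H^i)^\phi\to(\bar H^i)_\phi$ make them into a complex $(H_W^*,\mathbf e)$. We compute $\chi(H_W^*,\mathbf e)$ in two ways.

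Geisser and Suzuki \cite[\S\S6--8]{GS} prove the following when $\Sha(B/K)$ is finite. The groups $H_W^i$ are finitely generated and vanish for $i>2$. We have $H_W^0=\cB^\circ(X)$ and $(H_W^1)_\tors=H^1(X,\cB^\circ)$. The Poincar\'e biextension induces isomorphisms
\[
H_W^1/\tors\cong\Hom(B^t(K),\ZZ),\qquad H_W^2\cong(B^t(K)_\tors)^\vee.
\]
Under the first of these, $\mathbf e$ on $H^0_W$ is, up to sign, the N\'eron--Tate pairing divided by $\log q$. There is also the standard exact sequence
\[
0\to\cB^\circ(X)\to B(K)\to\bigoplus_{v\in Z}\Phi_v(k_v)\to H^1(X,\cB^\circ)\to\Sha(B/K)\to0.
\]
All these maps are functorial in $B$, and hence $R$-linear. Taking characteristic ideals gives
\begin{equation}\label{eq:W1}
\chi(H_W^*,\mathbf e)^{-1}=\frac{\Reg(B)\Char\Sha(B/K)\prod_{v\in Z}\Char\Phi_v(k_v)}{\Char B(K)_\tors\Char B^t(K)_\tors}.
\end{equation}

For the second computation we follow \cite[\S5]{Ta}. Let $z(M)$ be the length at $\lambda$ of the cokernel of $M^\phi\to M_\phi$ minus that of its kernel. Then
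\[
-v_\lambda\chi(H_W^*,\mathbf e)=z(\bar H^0)-z(\bar H^1)+z(\bar H^2).
\]
By Lang's theorem, $z(\bar H^0)=z(\Gamma)+z(B_0(\bar k))$ and $z(\bar H^1)=z(D)-\lth_\lambda\bN(k)$. The groups $D^\phi$ and $(\bar H^2)^\phi$ are torsion quotients of finitely generated groups, so they are finite. Hence
\[
z(M)=-v_\lambda\det(1-\phi\mid V_\lambda M)\qquad\text{for }M=B_0(\bar k),\ D,\ \bar H^2.
\]
As $\phi$ has finite order on $\Gamma$, the number $z(\Gamma)$ is the valuation of $\prod(1-\alpha)$, taken over the eigenvalues $\alpha\ne1$ of $\phi$ on $\Gamma\otimes_RE_\lambda$.

The spaces $\HH^i_\ell(X,\cB^\circ)_\lambda$ for $i=0,1,2$ are respectively $V_\lambda B_0$, an extension of $V_\lambda D$ by $\Gamma\otimes_RE_\lambda$, and $V_\lambda\bar H^2$. The others vanish. The quotient $\cB^\circ/\cB(-Z)$ is given by the fibres of $\cB^\circ$ along $Z$. Therefore
\begin{equation}\label{eq:W2}
-v_\lambda\chi(H_W^*,\mathbf e)=\lth_\lambda\bN(k)+v_\lambda(\cZ_\lambda^*)-\sum_{v\in Z}v_\lambda\det(1-\Frob_v\mid V_\lambda S_v).
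\end{equation}
Now combine \eqref{eq:B}, \eqref{eq:fibre}, \eqref{eq:W1} and \eqref{eq:W2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Keep $T$, $Z$ and $\lambda$ fixed. For any $A$ with good reduction on $U$, put
\[
\epsilon(A)=\sum_{v_\lambda(\alpha)<0}n_\alpha v_\lambda(\alpha)-u_\lambda.
\]
By Propositions~\ref{prop:unit} and \ref{prop:weil},
\begin{equation}\label{eq:eps}
v_\lambda\sL_U(A,\psi)-v_\lambda(\fB)=\epsilon(A)\quad\text{whenever $\Sha(A_T/K)$ is finite.}
\end{equation}
We show that $\epsilon(A)=0$. If $\lambda\nmid p$, every term in its definition vanishes. So let $\lambda\mid p$.

Write the $L$-function of $A_L$ over $\pi^{-1}U$ as $\cZ_L(q^{1-s})$. Choose a prime $r$ such that no primitive $r$-th root of unity is a zero or pole of the rational function $\cZ_L$. Let $A'$ be the twist of $A$ by the lattice $\ZZ[\zeta_r]$, on which the absolute Galois group of $K$ acts through that of $k$, with Frobenius acting as $\zeta_r$. Then $A'$ has good reduction on $U$. The corresponding $L$-function of $A'_L$ is $\prod_\zeta\cZ_L(\zeta q^{1-s})$, where $\zeta$ runs over the primitive $r$-th roots of unity. It does not vanish at $s=1$, so $A'(L)$ and $\Sha(A'/L)$ are finite. By Proposition~\ref{prop:zero} and \eqref{eq:eps}, $\epsilon(A')=0$.

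On the other hand, $\epsilon(A')=(r-1)\epsilon(A)$. Indeed, passing to $A'$ replaces each $\alpha$ by the $r-1$ numbers $\zeta\alpha$, which have the same valuation. Also,
\[
u_\lambda=\frac{\log q}{\log|R/\lambda|}\Big(\sum_i(-1)^i\dim_kH^i(X,\Lie\cB(-Z))_\lambda+\dim\bN_\lambda+\sum_{v\in Z}[k_v:k]\dim(\bN_v)_\lambda\Big).
\]
The expression in brackets can be computed over $\bar k$, and over $K\bar k$ there is an $R$-linear isomorphism $A'_T\cong B^{r-1}$. Hence $\epsilon(A)=0$.
\end{proof}

We now compare our formula with that of \cite{KTTT}. Let $\Sha^\vee_{\psi,\lambda}(A/L)$ be the torsion submodule of $(T^*\otimes_RR_\lambda)\otimes_{\ZZ_\ell[G]}\Sel_{\ell^\infty}(A/L)^\vee$. This is the description of the module of that name which is used in the proofs of \cite[\S7]{KTTT}.

\begin{cor}\label{cor:compare}
Let $\lambda\mid\ell$. Assume $r_\an(\psi)=r_\alg(\psi)$, \textup{(H2)}, and $\ell\nmid|\cA_L(k_w)|$ for all $w$ above $Z$. If $\ell=p$, assume that $A$ is semistable, and that at each place either $A$ is ordinary or $L/K$ is weakly ramified. Then
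\begin{multline*}
v_\lambda\sL_U(A,\psi)=v_\lambda\Big(\vol_Z(A/K)^{\deg\psi}\frac{\Reg^\psi}{|G|^{r_\alg(\psi)}}\Big)+\lth_\lambda\Sha^\vee_{\psi,\lambda}(A/L)\\
+d\sum_{v\in Z}\big(\codim V_\psi^{I_w}-b_{v,\lambda}(\psi)\big)\,v_\lambda(|k_v|),
\end{multline*}
where the last sum is omitted if $\ell\ne p$.
\end{cor}
\begin{proof}
The $\ell$-primary part of $H^1(G_w,B(L_w))$ vanishes for every $w$. Above $U$ this follows from Lang's theorem. Above $Z$ it is clear for $\ell\ne p$, and it is Corollary~\ref{cor:H1}(2) for $\ell=p$. Since $B(L)[\ell]=0$, inflation and restriction give
\[
\Sel_{\ell^\infty}(B/K)=(T\otimes\Sel_{\ell^\infty}(A/L))^G.
\]
So $\Sha^\vee_{\psi,\lambda}(A/L)$ is dual to $\Sha(B/K)[\lambda^\infty]$.

It remains to compute the local factors. If $\ell\ne p$, then $\cB(k_v)$ is a quotient of $B(K_v)\subset T\otimes A(L_w)$, which has order prime to $\ell$. Let $\ell=p$. The group $H^1(k_v,\Phi_v)$ is the unramified subgroup of $H^1(K_v,B)$ \cite[I, Proposition~3.8]{Mi06}. By the vanishing above, its $p$-part injects into the corresponding group over $L_w$, which has order prime to $p$. So $p\nmid|\Phi_v(k_v)|$. By Lemma~\ref{lem:fibre}, $p\nmid|S_v(k_v)|$. That lemma and Theorem~\ref{th:ord} now give the stated value of $v_\lambda(\loc_v(A,T))$.
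\end{proof}

\begin{rmk}
Put $n=\dim V_\psi/V_\psi^{P_w}$, and let $\Sw_v(\psi)$ be the Swan conductor. Then
\[
\codim V_\psi^{I_w}-b_{v,\lambda}(\psi)=\sum_{j=1}^{e'-1}\frac j{e'}\mult_\lambda(\psi,j)+\frac{n-\Sw_v(\psi)}2.
\]
In the weakly ramified case, a complement $C_w$ of $P_w$ in $I_w$ acts freely on the non-trivial characters of $P_w$. So $V_\psi/V_\psi^{P_w}$ is a sum of $n/e'$ regular representations of $C_w$, and $\Sw_v(\psi)=n/e'$. The last term is then $\frac n{e'}\sum_{j=1}^{e'-1}\frac j{e'}$. The whole expression is thus the first sum with the multiplicities taken in all of $\psi|_{C_w}$, and it yields the factor $\loc_{Z_L}(A,\psi)$ of \cite[Theorem~1.2]{KTTT}.
\end{rmk}

\section{Examples}\label{sec:exa}

Let $K=k(t)$, and let $L=K(u)$ with $u^p-u=f(t)$, where $f$ is a polynomial of degree $m$ prime to $p$. Let $\psi$ be a non-trivial character of $G$, let $E=\QQ(\zeta_p)$, and let $\lambda$ be the prime above $p$. Only $\infty$ ramifies, and $a_\infty(\psi)=m+1$. Hypothesis (H4) forces $m=1$.

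\begin{exa}
Let $A$ be a constant ordinary abelian variety with $p\nmid|A(k)|$, and let $Z=\{\infty\}$. We have
\[
L_U(A,\psi,1)=\prod_{i=1}^{m-1}\prod_{j=1}^{2d}(1-\omega_i\alpha_j/q),
\]
where the $\alpha_j$ are the Frobenius eigenvalues of $A$ and the $\omega_i$ are the reciprocal roots of the $L$-function of $\psi$. The $q$-adic slopes of the $\omega_i$ lie strictly between $0$ and $1$, since $X_L$ has $p$-rank zero, and they are symmetric about $1/2$. So the $L$-value is non-zero and has valuation $-\frac12d(m-1)\,v_\lambda(q)$.

On the other side, $\vol_Z(A/K)=1$, and the local term of Corollary~\ref{cor:compare} is $d(1-\frac{m+1}2)\,v_\lambda(q)$. It accounts for the whole valuation, so $\Sha(A_T/K)[\lambda^\infty]=0$. The local factor of \cite{KTTT} equals $1$ for $p$-extensions. That formula therefore cannot be extended unchanged to any $m>1$.
\end{exa}

\begin{exa}
Let $p>3$ with $p\equiv2\bmod3$, and let $A$ be the curve $y^2+xy=x^3-t^n$ of Ulmer \cite{Ul}, with $6\mid n$ and $p\nmid n$. For $f=t$ this is the last example of \cite[\S8]{KTTT}. The reduction at $\infty$ is good and supersingular with $j$-invariant $0$. The $j$-invariant of $A$ vanishes there to order $2n$, so the Hasse invariant vanishes to order $2n/3$. For every $f$, Theorem~\ref{th:local}(4) gives
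\[
c_{\infty,\lambda}(A,T)=\frac{m+1}2-\frac{\min(2n/3,\rho(m))}{p-1},
\]
and the conductors at the other places are trivial. With these values, \eqref{eq:main} holds unconditionally for every $f$ such that $L_U(A,\psi,1)\ne0$.
\end{exa}

\end{document}
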